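\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\tR}{\widetilde R}
\newcommand{\br}{\mathbf r}
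\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\title[Finite $W$-algebras of type $A$]{Finite-dimensional modules over finite $W$-algebras of type $A$ and cuspidal $\mathfrak{sl}_{n+1}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e\in\gl_N$ be any nilpotent element. Its finite $W$-algebra $W$ is a subalgebra of $U(\fp)$, where $\fp$ is a parabolic subalgebra with Levi factor $\mg(0)$. We prove that every finite-dimensional $W$-module is a quotient of a finite-dimensional $\fp$-module, and a subquotient of the pullback of a finite-dimensional $\mg(0)$-module along the Miura map. We also determine the blocks of the category of all finite-dimensional $W$-modules. Each is equivalent to the category of finite-dimensional modules over a block of a degenerate cyclotomic Hecke algebra, defined over the ring which universally deforms the cyclotomic polynomial. For minimal $e$, this extends the realization theorems of G.~Liu and M.~Li from irreducible modules to all finite-dimensional $W$-modules and all indecomposable cuspidal $\fsl_{n+1}$-modules.
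\end{abstract}

\maketitle

\noindent{{\bf Math. Subj. Class.} 2020: 17B10, 17B35, 20C08}

\section{Introduction}

To a nilpotent element $e$ of a complex reductive Lie algebra $\mg$, Premet \cite{Pr1} attached the finite $W$-algebra $U(\mg,e)$. Its finite-dimensional irreducible modules were classified by Brundan and Kleshchev \cite{BK1} in type $A$, and by Losev and Ostrik \cite{LO} for integral central characters in all types. Finite-dimensional modules need not be semisimple, and much less is known about the category they form. For minimal $e$, Petukhov \cite{Pe} described the regular block in types $D$ and $E$ by zigzag algebras. For minimal $e$ in type $A$, G.~Liu and Y.~Li \cite{LL1} identified the blocks with blocks of cuspidal modules. For arbitrary $e\in\gl_N$, the higher level Schur--Weyl duality of Brundan and Kleshchev \cite{BK2} describes those modules which factor through the action of $U(\mg,e)$ on a tensor space. They correspond to modules over a degenerate cyclotomic Hecke algebra over $\C$, and they form a subcategory which is not closed under extensions. In a related direction, category $\mathcal O$ for truncated shifted Yangians with fixed parameters was described by KLRW algebras in \cite{KTWWY}.

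The irreducible cuspidal $\fsl_{n+1}$-modules were classified by Mathieu \cite{M}. Grantcharov and Serganova \cite{GS} described the cuspidal blocks by quivers with relations and constructed their indecomposable objects, see also \cite{MS}. More recently, G.~Liu and M.~Li \cite[Theorems 3.17 and 4.2]{LL2} proved that, for minimal $e\in\fsl_{n+1}$, each finite-dimensional irreducible $U(\fsl_{n+1},e)$-module is a quotient of the pullback of a finite-dimensional irreducible $\gl_n$-module along the Miura map $\tau$. From this they obtained a realization of the irreducible cuspidal modules. For irreducible modules and arbitrary $e\in\gl_N$, the quotient statement is contained in \cite[Theorems C and D]{BK1}.

Here we assume neither that $e$ is minimal nor that the module is irreducible, and we put no condition on the action of the center. Let $W=U(\gl_N,e)\subset U(\fp)$ and let $\tau\colon W\to U(\mg(0))$ be the Miura map. We have two main results.
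\begin{enumerate}
\item Every finite-dimensional $W$-module is a quotient of a finite-dimensional $\fp$-module, and a subquotient of $Y^\tau$ for a finite-dimensional $\mg(0)$-module $Y$, see Theorem \ref{realization}. In the second assertion, ``subquotient'' cannot be replaced by ``quotient'', see Example \ref{sharp}.
\item Every block of the category of finite-dimensional $W$-modules is equivalent to the category of finite-dimensional modules over an explicit block $H_\alpha$ of a degenerate cyclotomic Hecke algebra over a power series ring, see Theorem \ref{equivalence}. The number of variables is the size of the largest Jordan block of $e$.
\end{enumerate}
The main new step is Proposition \ref{completion}: at suitable one-dimensional modules, the completion of $W$ is a commutative power series ring. Its proof uses Premet's description \cite{Pr3} of the largest commutative quotient of $W$. We then translate this completion to every block. The idea of translating a universal self-extension from a simple block to the other blocks appears in \cite{GS}, and also underlies the minimal categorifications of \cite{CR}. The computation of the resulting endomorphism algebras deforms that of \cite{BK2}, which is the closest earlier work.

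Section \ref{Sec.2} fixes the notation and states the results that we quote. In Section \ref{Sec.3}, we compute the completion of $W$, decompose the category of finite-dimensional modules, and prove the two main theorems. In Section \ref{Sec.4}, we specialize to the minimal nilpotent element and extend the realization in \cite{LL2} to cuspidal modules which need not be irreducible, see Theorem \ref{cuspidal}.

The ground field is $\C$, and ``finite-dimensional'' always refers to the dimension over $\C$. We write $Z(\mg)$ for the center of $U(\mg)$, and $[M:L]$ for the multiplicity of an irreducible module $L$ in $M$.

\section{Preliminaries}\label{Sec.2}

This section introduces the algebra $W$, its standard modules, the translation functors and the deformed Hecke algebras.

\subsection{The definition of $W$}

Fix integers $q_1\geq\dots\geq q_\ell\geq1$ with sum $N$. Let $\mg=\gl_N$, and let $V$ be its natural module with basis $v_1,\dots,v_N$. Draw columns of heights $q_1,\dots,q_\ell$ from left to right, aligned at the bottom. Number the boxes by $1,\dots,N$ down the successive columns, and let $\col(a)$ be the column of the box $a$. Set $e=\sum e_{ab}$, summed over the pairs in which $a$ is the left neighbour of $b$. Each nilpotent orbit of $\mg$ contains exactly one such element. Put
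\[
\rho_i=q_{i+1}+\dots+q_\ell,\qquad \fS=\{w\in S_\ell\mid q_{w(i)}=q_i\text{ for all }i\}.
\]

Grade $\mg$ by $\deg e_{ab}=\col(b)-\col(a)$. Let $\fm$ and $\fu$ be the negative and the positive part, and let $\fp=\mg(0)\oplus\fu$. Then $\mg(0)=\gl_{q_1}\oplus\dots\oplus\gl_{q_\ell}$, and $\theta(x)=\operatorname{tr}(xe)$ is a character of $\fm$. Let $\mathcal I$ be the left ideal of $U(\mg)$ generated by all $x-\theta(x)$, $x\in\fm$. Then $U(\mg)=U(\fp)\oplus\mathcal I$, and the finite $W$-algebra of $e$ is
\[
W=\{y\in U(\fp)\mid [x,y]\in\mathcal I\text{ for all }x\in\fm\}.
\]
The definition in \cite{BK1,BK2} differs from this one by an automorphism of $U(\fp)$ which adds constants to the $e_{aa}$. The projection along $\mathcal I$ maps $Z(\mg)$ into the center of $W$. For a finite-dimensional $W$-module $M$ and a character $\chi$ of $Z(\mg)$, we denote by $M_\chi$ the corresponding generalized eigenspace.

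The projection $\fp\to\mg(0)$ induces the Miura map $\tau\colon W\to U(\mg(0))$. We regard $\fp$-modules as $W$-modules by restriction, and $\mg(0)$-modules as $\fp$-modules on which $\fu$ acts by zero. The $W$-module obtained from a $\mg(0)$-module $Y$ is thus the pullback $Y^\tau$. We omit the superscript when no confusion can arise.

\subsection{Standard modules}

A \emph{tableau} is an array $A=(a_{ik})$ of complex numbers, $1\leq i\leq\ell$, $1\leq k\leq q_i$, such that $a_{ik}-a_{i,k+1}\in\Z_{\geq1}$. Its \emph{content} is the multiset of its entries. Let $V(A)$ be the finite-dimensional irreducible $\mg(0)$-module whose highest weight takes the value $a_{ik}+\rho_i+k$ on the $k$-th diagonal matrix unit of $\gl_{q_i}$.

For $G\in\C[x]$, let $\zeta_G\in Z(\mg)$ be the element which acts by $\sum_jG(\mu_j-j)$ on a highest weight module of highest weight $(\mu_1,\dots,\mu_N)$. We identify a multiset $\chi$ of $N$ complex numbers with the central character $\zeta_G\mapsto\sum_{a\in\chi}G(a)$.

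\begin{lemma}\label{central}
The element $\zeta_G$ acts on $V(A)^\tau$ by $\sum_{i,k}G(a_{ik})$. In other words, the central character of $V(A)^\tau$ is the content of $A$.
\end{lemma}

\begin{proof}
Write $\zeta_G\in\zeta'+\fu U(\mg)\fm$ with $\zeta'\in U(\mg(0))$. Then $\tau(\zeta_G)=\zeta'$, and $\zeta_G$ acts as $\zeta'$ on the subspace $1\otimes V(A)$ of $U(\mg)\otimes_{U(\mg(0)\oplus\fm)}V(A)$, where $\fm V(A)=0$. This is a highest weight module for the Borel subalgebra obtained by listing the columns from right to left. In this list the $k$-th box of column $i$ has position $\rho_i+k$.
\end{proof}

We need the following known results. Here $\mg^e$ is the centralizer of $e$.

\begin{theorem}\label{known}
\begin{enumerate}[\rm(a)]
\item The classes of the modules $V(A)^\tau$ span the Grothendieck group of finite-dimensional $W$-modules. If $\dim V(A)=1$, then permuting columns of $A$ of equal height does not change the isomorphism class of $V(A)^\tau$.
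\item The largest commutative quotient of $W$ is a polynomial algebra in $\ell$ variables.
\item For the filtration of $W$ induced by the grading of $U(\fp)$, one has $\operatorname{gr}W=U(\mg^e)$.
\item The algebra $\End_{\mg^e}(V^{\otimes d})$ is spanned by the operators $(e^{j_1}\otimes\dots\otimes e^{j_d})w$, where $j_1,\dots,j_d\geq0$ and $w\in S_d$.
\end{enumerate}
\end{theorem}

Part (a) is in \cite{BK1}, see Theorems C and D and the paragraph preceding Theorem D. Its second assertion holds because the highest weight of $V(A)^\tau$ depends only on the multisets of entries in the rows of $A$. Part (b) is proved in \cite[Section 3]{Pr3}. Part (c) is due to Premet \cite{Pr2}, see \cite[Lemma 3.1]{BK2}. Part (d) is Vust's theorem, see \cite[Theorem 2.4]{BK2}.

\subsection{Translation functors}

Let $Q=U(\mg)/\mathcal I$, which is a $(U(\mg),W)$-bimodule. For a $\mg$-module $X$, let $\Wh(X)=\{v\in X\mid xv=\theta(x)v\text{ for all }x\in\fm\}$. By Skryabin's theorem \cite[Appendix]{Pr1}, $Q\otimes_W-$ is an equivalence from the category of $W$-modules to the category of $\mg$-modules on which all $x-\theta(x)$ act locally nilpotently, and $\Wh$ is its inverse. Hence the functors
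\[
FM=\Wh\big((Q\otimes_WM)\otimes V\big),\qquad EM=\Wh\big((Q\otimes_WM)\otimes V^*\big)
\]
are exact, $F$ is left adjoint to $E$, and $F^dM=\Wh((Q\otimes_WM)\otimes V^{\otimes d})$.

If $M$ is a $\fp$-module, then multiplication gives a $\fp$-homomorphism $\ev\colon Q\otimes_WM=U(\fp)\otimes_WM\to M$. The tensor identity (\cite[\S8.2]{BK1}, see also \cite[Proposition 6.1]{Go}) states that $\ev\otimes1$ restricts to isomorphisms of $W$-modules
\begin{equation}\label{tensor}
F^dM\cong M\otimes V^{\otimes d},\qquad E^dM\cong M\otimes(V^*)^{\otimes d}.
\end{equation}
By \eqref{tensor} and Pieri's rule, $FV(A)$ has a filtration with quotients $V(B)$, one for each tableau $B$ obtained by adding $1$ to one entry of $A$. The same holds for $EV(A)$ with $1$ subtracted. In particular, by Theorem \ref{known}(a), $E$ and $F$ preserve finite-dimensional modules.

\subsection{Deformed Hecke algebras}

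Let $\cP_d$ be the set of multipartitions $\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ of $d$ such that $\lambda^{(i)}$ has at most $q_i$ rows. A \emph{path} to a multipartition $\lambda$ is a way of building $\lambda$ from the empty multipartition $\emptyset$ by adding one box at a time. Let $f^\lambda$ be the number of paths to $\lambda$.

As in \cite{BK2}, we work relative to an \emph{origin}, that is, a point $c\in\C^\ell$ such that $c_i-c_j\in\Z$ implies $c_i=c_j$. For $\lambda\in\cP_d$, let $A(c,\lambda)$ be the tableau with entries
\[
a_{ik}=c_i+\lambda^{(i)}_k+q_i-k,
\]
and put $V_c(\lambda)=V(A(c,\lambda))$. The module $\C_c:=V_c(\emptyset)$ is one-dimensional, and $e_{aa}$ acts on it by $c_i+q_i+\rho_i$, where $i=\col(a)$. We denote its central character by $\chi_c$.

Set $u_i=c_i+q_i$. The box in row $k$ and column $j$ of $\lambda^{(i)}$ has \emph{residue} $u_i+j-k$, and $\res(\lambda)$ is the multiset of residues of all boxes. Adding a box of residue $\beta$ replaces an entry $\beta-1$ of $A(c,\lambda)$ by $\beta$. Let $\Gamma$ be the stabilizer of $c$ in $\fS$. Since $c$ is an origin,
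\begin{equation}\label{distinct}
u_i\neq c_j\ \text{ for all }i,j,\qquad u_i=u_j\iff j\in\Gamma i.
\end{equation}

Let $\tR=\C[[t_1,\dots,t_\ell]]$, let $K$ be its field of fractions, and let $R=\tR^\Gamma$. Then $R$ is the power series ring in the $\ell$ elements $p_{J,s}=\sum_{i\in J}t_i^s$, where $J$ is a $\Gamma$-orbit and $1\leq s\leq|J|$. Let $\fn$ be its maximal ideal and put $R_m=R/\fn^m$.

Let $H=H_d(c)$ be the $R$-algebra generated by the group $S_d$, with simple transpositions $s_1,\dots,s_{d-1}$, and by commuting elements $x_1,\dots,x_d$, subject to
\begin{gather}
s_kx_j=x_js_k\quad(j\neq k,k+1),\qquad x_{k+1}=s_kx_ks_k+s_k,\label{hecke}\\
\prod_{i=1}^\ell(x_1-u_i-t_i)=0.\label{cyclotomic}
\end{gather}
The coefficients in \eqref{cyclotomic} lie in $R$. For $d=0$ we set $H=R$. Induction on the degree in the $x_k$ shows that $H$ is spanned over $R$ by the $\ell^dd!$ elements $x_1^{j_1}\cdots x_d^{j_d}w$ with $0\leq j_k<\ell$ and $w\in S_d$.

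The symmetric polynomials in the $x_k$ are central in $H$. They form a finite algebra over the complete local ring $R$, hence a product of local rings. So for each multiset $\alpha$ of $d$ complex numbers there is a central idempotent $1_\alpha$, possibly zero, with the following property: it projects each finite-dimensional $H$-module onto the subspace where every symmetric polynomial $\sigma(x_1,\dots,x_d)$ over $\C$ has generalized eigenvalue $\sigma(\alpha)$. Put $H_\alpha=1_\alpha H$.

\section{Finite-dimensional $W$-modules}\label{Sec.3}

We first show that $R$ serves as a projective cover of $\C_c$ for finite-dimensional modules. We then study the modules $F^dR$ and their endomorphisms.

\subsection{The completion of $W$ at $\C_c$}

Fix an origin $c$.

\begin{lemma}\label{ground}
The tableaux with content $\chi_c$ are the $A(c',\emptyset)$ with $c'\in\fS c$. The only finite-dimensional irreducible $W$-module with central character $\chi_c$ is $\C_c$.
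\end{lemma}

\begin{proof}
Each $a\in\chi_c$ is uniquely of the form $\gamma+\bar a$ with $\gamma\in\{c_1,\dots,c_\ell\}$ and $\bar a\in\Z_{\geq0}$. So a tableau with content $\chi_c$ has the form $A(c',\lambda)$ with all $c'_i\in\{c_1,\dots,c_\ell\}$. Computing $\sum_{a\in\chi_c}\bar a$ from $A(c',\lambda)$ and from $A(c,\emptyset)$ gives
\[
|\lambda|+\sum_i\binom{q_i}2=\sum_i\binom{q_i}2 .
\]
Hence $\lambda=\emptyset$. The multiplicity of $\gamma+k$ in $\chi_c$ is then $\#\{i\mid c'_i=\gamma,\ q_i>k\}$, and these numbers determine $c'$ up to $\fS$. The second assertion follows from Lemma \ref{central} and Theorem \ref{known}(a).
\end{proof}

Make $\tR$ and $K$ into $\fp$-modules by letting $e_{ab}$ act as $\delta_{ab}(c_i+t_i+q_i+\rho_i)$, where $i=\col(a)$. Then $W$ acts through an algebra homomorphism $\psi\colon W\to\tR$. We have $\psi(y)=p_y(c+t)$, where $p_y$ is the polynomial on $\C^\ell$ which gives the action of $y$ on the one-dimensional modules $V(A)$, as a function of $(a_{1,q_1},\dots,a_{\ell,q_\ell})$. By Theorem \ref{known}(a), $p_y$ is $\fS$-invariant. Thus $\psi(W)\subset R$, and every $R$-module is a $W$-module. In particular $R_1=\C_c$.

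\begin{proposition}\label{completion}
Let $\fa=\psi^{-1}(\fn)$ be the annihilator of $\C_c$.
\begin{enumerate}[\rm(a)]
\item For each $m\geq1$, the map $\psi$ induces an isomorphism $W/\fa^m\cong R_m$.
\item If $M$ is a finite-dimensional $W$-module, then every $W$-homomorphism $R\to M$ kills a power of $\fn$, and evaluation at $1$ is an isomorphism $\Hom_W(R,M)\cong M_{\chi_c}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $G\in\C[x]$, set $G^+(x)=G(x+1)-G(x)$. By Lemma \ref{central},
\[
\psi(\zeta_{G^+})=\sum_{i=1}^\ell\sum_{k=0}^{q_i-1}G^+(c_i+t_i+k)=\sum_{i=1}^\ell\big(G(u_i+t_i)-G(c_i+t_i)\big).
\]
Fix an orbit $J=\Gamma j$ and $1\leq s\leq|J|$. Choose $G$ congruent to $(x-u_j)^s$ modulo $(x-u_j)^{\ell+1}$, and divisible by $(x-\gamma)^{\ell+1}$ for every $\gamma\neq u_j$ in $\{u_1,\dots,u_\ell,c_1,\dots,c_\ell\}$. Put $z_{J,s}=\zeta_{G^+}$. By \eqref{distinct}, $\psi(z_{J,s})-p_{J,s}$ is an element of $R$ with no terms of degree at most $\ell$ in the $t_i$. The generators of $R$ are homogeneous of degree at most $\ell$, so
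\[
\psi(z_{J,s})\equiv p_{J,s}\pmod{\fn^2}.
\]
Therefore the $\ell$ central elements $z_{J,s}$ lie in $\fa$ and are linearly independent modulo $\fa^2$.

The algebra $W/\fa^2=\C\oplus\fa/\fa^2$ is commutative. So $\dim\fa/\fa^2\leq\ell$ by Theorem \ref{known}(b), and the $z_{J,s}$ span $\fa/\fa^2$. Their products of length $k$ then span $\fa^k/\fa^{k+1}$. As they commute, $W/\fa^m$ is spanned by the ordered monomials of degree less than $m$ in them. The map $\psi$ sends these monomials to a basis of $R_m$, which proves (a).

(b) We may assume $M=M_\chi$. If $\chi\neq\chi_c$, then some element of $Z(\mg)$ kills $M$ and acts invertibly on $R$. Hence $\Hom_W(R,M)=0$. If $\chi=\chi_c$, then $\fa^mM=0$ for some $m$ by Lemma \ref{ground}. Since $\psi(\fa)$ generates $\fn$, we have $\fa^mR=\fn^m$. Thus $\Hom_W(R,M)=\Hom_W(R_m,M)$, which is $M$ by (a).
\end{proof}

For $d\geq0$ and a finite-dimensional $W$-module $M$, define
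\[
\Phi_{c,d}(M)=\Hom_W(F^dR,M)\cong\Hom_W(R,E^dM)\cong(E^dM)_{\chi_c}.
\]
So $\Phi_{c,d}$ is exact and $\dim\Phi_{c,d}(M)=[E^dM:\C_c]$. The ring $R$ acts on $F^dR$ by functoriality, and $F^dR_m=F^dR/\fn^mF^dR$. By Proposition \ref{completion}(b) and adjunction, each element of $\Phi_{c,d}(M)$ factors through some $F^dR_m$. By Pieri's rule, $F^dR_m$ has a filtration with quotients $V_c(\lambda)$, $\lambda\in\cP_d$, in which $V_c(\lambda)$ occurs $f^\lambda\dim R_m$ times.

\begin{lemma}\label{count}
Let $c'$ be an origin such that $c'_i-c_j\in\Z$ implies $c'_i=c_j$, and let $\lambda\in\cP_d$. Then $\dim\Phi_{c,d}(V_{c'}(\lambda))$ equals $f^\lambda$ if $c'\in\fS c$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The module $E^dV_{c'}(\lambda)$ has a filtration with one quotient $V(B)$ for each sequence of tableaux from $A(c',\lambda)$ to $B$ which consists of $d$ steps, each lowering one entry by $1$. By Lemma \ref{ground}, $[V(B):\C_c]$ is $1$ if $B=A(c'',\emptyset)$ with $c''\in\fS c$, and is $0$ otherwise. In the first case $c''_i-c'_i\in\Z$ for all $i$, so $c''=c'$. The sequences ending at $A(c',\emptyset)$ are the reversed paths to $\lambda$.
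\end{proof}

\subsection{Linkage classes}

We call two tableaux \emph{linked} if they have the same content and the same multiset of pairs $(q_i,\,a_{i1}+\Z)$, $1\leq i\leq\ell$. The second condition is automatic when all entries are congruent modulo $\Z$. For a linkage class $\Xi$, let $\cF_\Xi$ be the category of finite-dimensional $W$-modules each of whose composition factors occurs in some $V(A)^\tau$ with $A\in\Xi$.

We attach data to $\Xi$ as follows. Let $\chi$ be its content and choose $A\in\Xi$. Let $c_i$ be the least element of $\chi$ in the coset $a_{i1}+\Z$. Then $c$ is an origin and $A=A(c,\lambda)$ for a multipartition $\lambda$. Put
\begin{equation}\label{data}
d=|\lambda|,\qquad\alpha=\res(\lambda),\qquad\Phi_\Xi=\Phi_{c,d},\qquad
\kappa=\frac{d!\,\prod_{i=1}^\ell\prod_{k=0}^{q_i-1}k!}{\prod_{a\in\chi}\bar a!},
\end{equation}
where $\bar a\in\Z_{\geq0}$ is the difference between $a$ and the least element of $\chi$ in $a+\Z$. Since $d=\sum_{a\in\chi}\bar a-\sum_i\binom{q_i}2$, the numbers $d$ and $\kappa$ depend only on $\chi$.

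\begin{proposition}\label{decomposition}
The category of finite-dimensional $W$-modules is the direct sum of the categories $\cF_\Xi$. If $M\in\cF_\Xi$, then
\begin{equation}\label{dimension}
\dim\Phi_\Xi(M)=\kappa\dim M,
\end{equation}
and $M$ is a quotient of a finite direct sum of copies of $F^dR_m$ for some $m$.
\end{proposition}

\begin{proof}
It suffices to consider modules with one generalized central character $\chi$. All linkage classes in this proof have content $\chi$. As above, any tableau $B=(b_{ik})$ with content $\chi$ is $A(c',\mu)$, where $\mu\in\cP_d$ and each $c'_i$ is the least element of $\chi$ in its coset. It lies in $\Xi$ exactly when $c'\in\fS c$. Put $\Delta=\prod_i\prod_{j<k}(b_{ij}-b_{ik})$. The Frobenius formula for the number of standard Young tableaux and Weyl's dimension formula give
\[
f^\mu=\frac{d!\,\Delta}{\prod_{a\in\chi}\bar a!},\qquad\dim V(B)=\frac{\Delta}{\prod_i\prod_{k=0}^{q_i-1}k!}.
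\]
So by Lemma \ref{count}, $\dim\Phi_\Xi(V(B))$ equals $\kappa\dim V(B)$ if $B\in\Xi$, and $0$ otherwise. Consequently
\begin{equation}\label{sum}
\sum_{\Xi}\dim\Phi_\Xi(M)=\kappa\dim M
\end{equation}
holds for all $M=V(B)$ with content $\chi$. Both sides are additive on exact sequences. By Theorem \ref{known}(a), \eqref{sum} holds for every finite-dimensional $M=M_\chi$.

If $M\in\cF_\Xi$, then $\Phi_{\Xi'}(M)=0$ for $\Xi'\neq\Xi$ by exactness. Hence \eqref{sum} gives \eqref{dimension}. Since $\kappa>0$, each irreducible module lies in exactly one $\cF_\Xi$.

Now let $M=M_\chi$ be arbitrary, and let $M_\Xi$ be the sum of the images of all elements of $\Phi_\Xi(M)$. It is a quotient of a finite direct sum of copies of $(F^dR_m)_\chi$ for some $m$. The latter module is filtered by modules $V_c(\mu)$ with central character $\chi$, so $M_\Xi\in\cF_\Xi$. By exactness $\Phi_\Xi(M/M_\Xi)=0$. By \eqref{dimension}, $M/M_\Xi$ has no composition factor in $\cF_\Xi$. Therefore $M=\bigoplus_\Xi M_\Xi$.
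\end{proof}

\subsection{The action of $H$ on $F^dR$}

In this subsection, $c$ is any origin and $d\geq0$ is arbitrary. Let $\Omega=\sum_{a,b}e_{ab}\otimes e_{ba}$. For a $\mg$-module $X$, let $S_d$ permute the last $d$ factors of $X\otimes V^{\otimes d}$, and let $x_k$ act as $\Omega$ on $(X\otimes V^{\otimes(k-1)})\otimes V$. These operators commute with $\mg$ and satisfy \eqref{hecke}, see \cite{AS}. Taking $X=Q\otimes_WM$, we obtain endomorphisms of $F^dM$ which are natural in $M$. The next formula is a variant of one in \cite{BK2}.

\begin{lemma}\label{formula}
Let $M$ be a $\fp$-module and $d\geq1$. Identify $F^dM$ with $(M\otimes V^{\otimes(d-1)})\otimes V$ by \eqref{tensor}. Then
\[
x_d=\sum_{e_{ab}\in\fp}e_{ab}\otimes e_{ba}+1\otimes\Big(e-\sum_b\rho_{\col(b)}e_{bb}\Big).
\]
\end{lemma}

\begin{proof}
Let $w=\sum_aw_a\otimes v_a\in F^dM$, where $w_a\in(Q\otimes_WM)\otimes V^{\otimes(d-1)}$. For $e_{ab}\in\fm$, the coefficient of $v_a$ in the equation $e_{ab}w=\theta(e_{ab})w$ gives $e_{ab}w_a=\theta(e_{ab})w_a-w_b$. For a fixed $b$ there are $\rho_{\col(b)}$ indices $a$ with $e_{ab}\in\fm$. Moreover $\sum_{e_{ab}\in\fm}\theta(e_{ab})e_{ba}=e$. Hence
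\[
x_dw=\sum_{a,b}e_{ab}w_a\otimes v_b=\sum_{e_{ab}\in\fp}e_{ab}w_a\otimes v_b+\sum_aw_a\otimes ev_a-\sum_b\rho_{\col(b)}w_b\otimes v_b.
\]
Now apply the $\fp$-homomorphism $\ev\otimes1$.
\end{proof}

In particular, $x_1$ acts on $FK=K\otimes V$ as $e+\sum_b(u_{\col(b)}+t_{\col(b)})e_{bb}$. This matrix is block triangular with scalar diagonal blocks, so it satisfies \eqref{cyclotomic}. Applying $F^{d-1}$, we see that $H$ acts by $W$-endomorphisms on $F^dK$. It therefore acts on the submodule $F^dR$ and on its quotients $F^dR_m$.

For $\lambda\in\cP_d$, let $V_{\tR}(\lambda)$ be $\tR\otimes V_c(\lambda)$ with the action of each $e_{aa}$ increased by $t_{\col(a)}$. Put $V_K(\lambda)=K\otimes_{\tR}V_{\tR}(\lambda)$. The formula in Lemma \ref{central} is a polynomial identity in the entries. So it applies to $V_K(\lambda)$, with $a_{ik}+t_i$ in place of $a_{ik}$.

\begin{lemma}\label{generic}
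As a $W\otimes K$-module, $F^dK$ is a direct sum of modules $V_K(\lambda)$, one for each path to each $\lambda\in\cP_d$. If the $k$-th box of the path lies in $\lambda^{(i)}$ and has residue $\beta$, then $x_k$ acts on the corresponding summand by $\beta+t_i$.
\end{lemma}

\begin{proof}
We use induction on $d$. The module $FV_K(\lambda)\cong V_K(\lambda)\otimes V$ has a filtration with quotients $V_K(\mu)$, where $\mu\in\cP_{d+1}$ is obtained by adding a box to $\lambda$. If this box lies in the $i$-th component and has residue $\beta$, put $\xi_\mu=\beta+t_i$. The elements $\xi_\mu\in K$ are pairwise distinct.

The Casimir element $C=\sum e_{ab}e_{ba}$ differs from $\zeta_{x^2+(N+1)x}$ by a constant. So its eigenvalue on $V_K(\mu)$ exceeds its eigenvalue on $V_K(\lambda)$ by $2\xi_\mu+N$. Hence the eigenspaces of $C$ split the filtration. Finally, $C$ acts on a tensor product $X\otimes V$ as $C\otimes1+N+2\Omega$. Thus $\Omega$ acts on the summand $V_K(\mu)$ by $\xi_\mu$.
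\end{proof}

By Lemmas \ref{central} and \ref{generic}, $\zeta_G$ acts on $F^dK$, and hence on $F^dR$, as the central element
\begin{equation}\label{zeta}
\widehat\zeta_G:=\psi(\zeta_G)+\sum_{k=1}^d\big(G(x_k)-G(x_k-1)\big)\in H.
\end{equation}
Every polynomial has the form $G(x)-G(x-1)$, and a multiset is determined by its power sums. So for $\lambda\in\cP_d$, the multiset $\alpha=\res(\lambda)$ and the central character $\chi$ of $V_c(\lambda)$ determine each other, and
\begin{equation}\label{Pm}
P_m:=1_\alpha F^dR_m=(F^dR_m)_\chi.
\end{equation}

The following lemma is contained in \cite{BK2}. We include a proof in our notation. Its first paragraph is the filtration argument of Brundan and Kleshchev.

\begin{lemma}\label{special}
Let $T=F^d\C_c$. The map $H\to\End_W(T)$ is surjective, and $\dim\End_W(T)\geq\sum_{\lambda\in\cP_d}(f^\lambda)^2$.
\end{lemma}

\begin{proof}
Grade $T=\C_c\otimes V^{\otimes d}$ by $\deg v_a=-\col(a)$, so that $T$ is a graded $U(\fp)$-module. By Lemma \ref{formula} and \eqref{hecke}, $x_k$ is the sum of an operator of degree $0$ and the operator $e$ on the $k$-th factor, which has degree $1$. Let $y\in\End_W(T)$ be nonzero, with top homogeneous component $\bar y$ of degree $j$. By Theorem \ref{known}(c), $\bar y$ commutes with $\mg^e$. Each element of $\mg^e$ acts on $T$ as on $V^{\otimes d}$, up to adding a scalar. By Theorem \ref{known}(d), $\bar y$ is a linear combination of operators $(e^{j_1}\otimes\dots\otimes e^{j_d})w$ with $\sum j_k=j$. Subtracting from $y$ the same combination of the elements $x_1^{j_1}\cdots x_d^{j_d}w$ lowers its degree. Surjectivity follows by induction.

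A matrix commutes with the action of $W$ on $F^d\tR=\tR\otimes V^{\otimes d}$ if and only if its entries satisfy a certain linear system with coefficients in $\tR$. By Lemma \ref{generic}, the solution space over $K$ has dimension at least $\sum(f^\lambda)^2$. Setting all $t_i=0$ does not increase the rank of the system, and gives the system defining $\End_W(T)$.
\end{proof}

\begin{proposition}\label{endomorphism}
Let $\alpha=\res(\lambda)$ for some $\lambda\in\cP_d$, and let $P_m$ be as in \eqref{Pm}. For each $m\geq1$, the natural maps
\[
H_\alpha/\fn^mH_\alpha\longrightarrow\End_W(P_m)\longrightarrow\Phi_{c,d}(P_m)
\]
are bijective.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{c,d}$. The second map is composition with the surjection $F^dR\to P_m$, so it is injective. It suffices to show that the composite map is bijective. Let $\pi_m\colon F^dR\to F^dR_m$ be the projection, and consider the homomorphism of left $H$-modules
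\[
\Theta_m\colon H/\fn^mH\to\Phi(F^dR_m),\qquad h\mapsto h\pi_m=\pi_mh.
\]
The composite map is the restriction of $\Theta_m$ to the summands cut out by $1_\alpha$.

We first show that $\Theta_m$ is surjective. By Lemma \ref{count}, $\dim\Phi(T)=\sum_{\mu\in\cP_d}(f^\mu)^2$. Since $\End_W(T)$ embeds in $\Phi(T)$, Lemma \ref{special} shows that $\Theta_1$ is surjective. The functor $\Phi\circ F^d$ is exact and $R$-linear on finite-dimensional $R$-modules. Applying it to the exact sequence $R_m^{\oplus\ell}\to R_m\to R_1\to0$ given by generators of $\fn$, we get
\[
\Phi(F^dR_m)/\fn\Phi(F^dR_m)\cong\Phi(T).
\]
So $\Theta_m$ is surjective by Nakayama's lemma.

It remains to compare dimensions. By \eqref{Pm} and Lemma \ref{count},
\begin{equation}\label{dimP}
\dim\Phi(P_m)=\dim R_m\sum_{\mu\in\cP_d,\ \res(\mu)=\alpha}(f^\mu)^2.
\end{equation}
We claim that
\begin{equation}\label{dimH}
\dim H_\alpha/\fn^mH_\alpha=\dim R_m\sum_{\res(\mu)=\alpha}(f^\mu)^2,
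\end{equation}
where $\mu$ now runs over the $\ell$-multipartitions of $d$ with no bound on the number of rows. Suppose first that $q_\ell\geq d$. Then $\cP_d$ contains all $\ell$-multipartitions of $d$, so $\sum_{\mu\in\cP_d}(f^\mu)^2=\ell^dd!$ and $\dim\Phi(F^dR_m)=\ell^dd!\dim R_m$. As $H$ is spanned over $R$ by $\ell^dd!$ elements, the surjection $\Theta_m$ is bijective, and \eqref{dimH} follows from \eqref{dimP}. In general, replace each pair $(q_i,c_i)$ by $(q_i+d,c_i-d)$. This changes none of $u_i$, $R$, $H$ and the residues. Hence \eqref{dimH} always holds.

Finally, each residue of $\lambda\in\cP_d$ lies in some $c_i+\Z_{\geq1}$. Since $c$ is an origin, no $c_j$ belongs to $\alpha$. A multipartition outside $\cP_d$ has a box in row $q_j+1$ and column $1$ of its $j$-th component for some $j$, and this box has residue $c_j$. Therefore the sums in \eqref{dimP} and \eqref{dimH} coincide.
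\end{proof}

\subsection{Blocks of finite-dimensional modules over $W$}

We can now describe the whole category.

\begin{theorem}\label{equivalence}
Let $e\in\gl_N$ be any nilpotent element. The blocks of the category of finite-dimensional $W$-modules are the categories $\cF_\Xi$. For each $\Xi$, with $c,d,\alpha,\kappa$ as in \eqref{data}, the functor
\[
\Phi_\Xi=\Hom_W(F^dR,-)
\]
is an equivalence from $\cF_\Xi$ to the category of finite-dimensional right $H_\alpha$-modules. It multiplies dimensions by $\kappa$, and it carries the action of $\zeta_G\in Z(\mg)$ to the action of the element $\widehat\zeta_G$ in \eqref{zeta}.
\end{theorem}

\begin{proof}
Write $\Phi=\Phi_\Xi$. The algebra $H$ acts on $\Phi(M)$ on the right, by composition. If $M\in\cF_\Xi$, then each element of $\Phi(M)$ factors through some $F^dR_m$, and hence through $P_m$. So $1_\alpha$ acts as the identity on $\Phi(M)$.

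Let $\cF^m$ be the full subcategory of all $M\in\cF_\Xi$ with $\Phi(M)\fn^m=0$. Since $\Phi$ is exact, $\cF^m$ is closed under submodules, quotients and finite direct sums. On $\cF^m$ we have $\Phi=\Hom_W(P_m,-)$. The module $P_m$ lies in $\cF_\Xi$, and $\Phi(P_m)\cong H_\alpha/\fn^mH_\alpha$ as a right $H$-module by Proposition \ref{endomorphism}. Thus $P_m\in\cF^m$. It is projective in $\cF^m$ because $\Phi$ is exact, and it is a generator by \eqref{dimension}. By Morita theory, $\Phi$ is an equivalence from $\cF^m$ to the category of finite-dimensional right modules over $\End_W(P_m)\cong H_\alpha/\fn^mH_\alpha$.

By Nakayama's lemma, every finite-dimensional $R$-module is killed by a power of $\fn$. Taking the union over $m$ gives the stated equivalence. The last assertion of the theorem follows from \eqref{dimension} and \eqref{zeta}.

In view of Proposition \ref{decomposition}, it remains to show that $\cF_\Xi$ is indecomposable. The algebra $H/\fn H$ is a degenerate cyclotomic Hecke algebra over $\C$. By Brundan's theorem \cite[Theorem 1]{B}, its center consists of the symmetric polynomials in $x_1,\dots,x_d$. Hence the center of $H_\alpha/\fn H_\alpha$ is local, and this algebra is a single block. Every finite-dimensional irreducible $H_\alpha$-module is killed by $\fn$. So any two of them are connected by a chain of nonsplit extensions.
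\end{proof}

Let $\cW\subset U(\fp\cap\fsl_N)$ be the finite $W$-algebra of $(\fsl_N,e)$, defined in the same way as $W$. Then $W=\cW\otimes\C[I_N]$, where $I_N$ is the identity matrix. So $\cW$-modules are the $W$-modules killed by $I_N$.

\begin{corollary}
Let $\chi$ be the content of $\Xi$.
\begin{enumerate}[\rm(a)]
\item The modules in $\cF_\Xi$ on which $Z(\mg)$ acts by scalars correspond to the finite-dimensional modules over the quotient of $H_\alpha$ by all $\widehat\zeta_G-\chi(\zeta_G)$.
\item If $\chi(I_N)=0$, then the $\cW$-modules in $\cF_\Xi$ correspond to the finite-dimensional modules over $H_\alpha/(q_1t_1+\dots+q_\ell t_\ell)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem \ref{equivalence}. For (b), take $G=x$. Then $\zeta_x-\chi(\zeta_x)=I_N$, and $\widehat\zeta_x-\chi(\zeta_x)=\sum_iq_it_i$.
\end{proof}

\begin{example}
Let $e$ be minimal in $\gl_{n+1}$, $n\geq2$, so that $(q_1,q_2)=(n,1)$. Let $\chi=\{0,1,\dots,n\}$. Then $c=(0,0)$, $d=n$, $\alpha=\{1,\dots,n\}$, $\kappa=1$ and $R=\C[[t_1,t_2]]$. The multipartitions with residues $\alpha$ are $((1^k),(n-k))$, $0\leq k\leq n$. For minimal $e$, the blocks of $\cW$ were already known in the form of quivers with relations, by \cite{GS,LL1}.

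For a nonminimal example, let $(q_1,q_2)=(2,2)$ and $\chi=\{0,1,2,3\}$. Then $c=(0,0)$, $d=4$, $\alpha=\{1,2,2,3\}$, $\kappa=2$ and $R=\C[[t_1,t_2]]^{S_2}$. The relation \eqref{cyclotomic} is $(x_1-2-t_1)(x_1-2-t_2)=0$.
\end{example}

\subsection{Realizations of finite-dimensional modules over $W$}

The next theorem removes the assumptions of irreducibility and minimality from \cite[Theorem 3.17]{LL2}.

\begin{theorem}\label{realization}
Let $e\in\gl_N$ be any nilpotent element, and let $M$ be any finite-dimensional $W$-module.
\begin{enumerate}[\rm(a)]
\item $M$ is a quotient of the restriction to $W$ of a finite-dimensional $\fp$-module. If $M\in\cF_\Xi$, one can take a direct sum of copies of $(\tR/\fn^m\tR)\otimes V^{\otimes d}$ for some $m$.
\item $M$ is a subquotient of $Y^\tau$ for a finite-dimensional $\mg(0)$-module $Y$.
\end{enumerate}
The same statements hold for $\cW$, with $\fp\cap\fsl_N$ and $\mg(0)\cap\fsl_N$ in place of $\fp$ and $\mg(0)$.
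\end{theorem}

\begin{proof}
By Proposition \ref{decomposition}, it suffices to treat $M=F^dR_m$. Put $\widetilde T=F^d\tR\cong\tR\otimes V^{\otimes d}$.

(a) Averaging over $\Gamma$ is an $R$-linear surjection $\tR\to R$. It induces a surjection of $W$-modules $\tR/\fn^m\tR\to R_m$. Since $\tR$ is finite over $R$, the $\fp$-module $\tR/\fn^m\tR$ is finite-dimensional. By \eqref{tensor}, $F^dR_m$ is a quotient of the $\fp$-module $(\tR/\fn^m\tR)\otimes V^{\otimes d}=\widetilde T/\fn^m\widetilde T$.

(b) Consider the $\mg(0)$-module $\widetilde Y=\bigoplus_{\lambda\in\cP_d}V_{\tR}(\lambda)^{\oplus f^\lambda}$. By Lemma \ref{generic}, $K\otimes_{\tR}\widetilde T\cong K\otimes_{\tR}\widetilde Y$ as $W\otimes K$-modules. After multiplying this isomorphism by a common denominator, we may regard $\widetilde T$ as a $W\otimes\tR$-submodule of $\widetilde Y$. By the Artin--Rees lemma, there is $m'$ such that
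\[
\widetilde T\cap\fn^{m'}\widetilde Y\subset\fn^m\widetilde T.
\]
Put $Y=\widetilde Y/\fn^{m'}\widetilde Y$, which is finite-dimensional. Then $\widetilde T/\fn^m\widetilde T$ is a quotient of the image of $\widetilde T$ in $Y^\tau$. So (b) follows from (a).

For $\cW$, extend the module to $W$ by letting $I_N$ act as zero, apply (a) and (b), and restrict.
\end{proof}

\section{Realizations of cuspidal modules over $\fsl_{n+1}$}\label{Sec.4}

We now apply Theorem \ref{realization} to the minimal nilpotent element of $\fsl_{n+1}$, $n\geq2$, and show that its part (b) is optimal.

\subsection{Explicit realizations of cuspidal modules}

We use the notation of \cite{LL2}. Matrices are indexed by $0,\dots,n$, and $h_i=e_{ii}-\frac1{n+1}I_{n+1}$. Weights are written as the eigenvalues of $h_1,\dots,h_n$, and $|\mu|=\mu_1+\dots+\mu_n$. A weight module is \emph{cuspidal} if its weight spaces are finite-dimensional and all $e_{ij}$, $i\neq j$, act injectively, and hence bijectively.

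Take $e=e_{10}+\dots+e_{n0}$. The span of the $h_i$ and $e_{ij}$, $1\leq i\neq j\leq n$, is identified with $\gl_n$ by $h_i\mapsto e_{ii}$, and $\fp_n=\gl_n\oplus\bigoplus_i\C e_{i0}$. This is the case $(q_1,q_2)=(n,1)$ of Section \ref{Sec.2}, up to renaming the index $n+1$ as $0$ and conjugating by an element of $GL_n$. Such a conjugation preserves $\fp_n$ and $\gl_n$. So Theorem \ref{realization} applies to $\cW\subset U(\fp_n)$.

We recall from \cite{LL1} and \cite[Sections 2 and 4]{LL2} that $\cW$ is generated by
\[
x_{ij}=e_{ij}-h_i\quad(i\neq j),\qquad\omega_i=e_{i0}+h_i(h_i-1)+\sum_{j\neq i}e_{ij}(h_j-1),
\]
where $1\leq i,j\leq n$. The localization of $U(\fsl_{n+1})$ at $e_{01},\dots,e_{0n}$ is isomorphic to $B\otimes\cW$, where $B$ is generated by the $h_i$ and $e_{0i}^{\pm1}$. For $\mu\in\C^n$, this gives an exact functor
\[
G_\mu(X)=\C[e_{01}^{\pm1},\dots,e_{0n}^{\pm1}]\otimes X
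\]
from $\cW$-modules to weight modules. For $\br\in\Z^n$, the subspace $e_{01}^{r_1}\cdots e_{0n}^{r_n}\otimes X$ has weight $\nu=\mu-\br$. If each weight space is identified with $X$, then $e_{0i}$, $e_{ij}$ and $e_{i0}$ act on the weight space of weight $\nu$ by
\begin{equation}\label{operators}
1,\qquad x_{ij}+\nu_i+1,\qquad\omega_i-\sum_{j\neq i}\nu_jx_{ij}-|\nu|(\nu_i+1),
\end{equation}
respectively. A cuspidal module $M$ with support in $\mu+\Z^n$ is a module over $B\otimes\cW$, so $M\cong G_\mu(M_\mu)$.

Every finite-dimensional $\fp_n$-module $Y$ is a direct sum of submodules $Y^a$, $a\in\C/\Z$, such that all eigenvalues of $h_1,\dots,h_n$ on $Y^a$ lie in $a+\Z$. Indeed, $h_i-h_j$ has integer eigenvalues on $Y$, and $\operatorname{ad}h_1$ has integer eigenvalues on $\fp_n$. The following lemma extends \cite[Lemma 4.1]{LL2} to subquotients.

\begin{lemma}\label{criterion}
Let $Y=Y^a$ be a finite-dimensional $\fp_n$-module, and let $X$ be a nonzero $\cW$-subquotient of $Y$. Then $G_\mu(X)$ is cuspidal if and only if
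\begin{equation}\label{condition}
|\mu|+a\notin\Z\quad\text{and}\quad\mu_i-a\notin\Z\ \text{ for }1\leq i\leq n.
\end{equation}
\end{lemma}

\begin{proof}
On $Y$, the last two operators in \eqref{operators} are
\[
e_{ij}+(\nu_i+1-h_i),\qquad e_{i0}+\sum_{j\neq i}e_{ij}(h_j-1-\nu_j)-(|\nu|+h_i)(\nu_i+1-h_i).
\]
The elements $e_{ij}$ and $e_{i0}$ raise the generalized eigenvalues of $h_i$ by $1$. So the determinants of these operators on $Y$ are
\[
\prod_\beta(\nu_i+1-\beta),\qquad\pm\prod_\beta(|\nu|+\beta)(\nu_i+1-\beta),
\]
where $\beta\in a+\Z$ runs over the eigenvalues of $h_i$ with multiplicities. The determinants on $X$ divide these in $\C[\nu_1,\dots,\nu_n]$. Hence they have no zero in $\mu+\Z^n$ if \eqref{condition} holds.

By \eqref{operators}, the determinants on $X$ have top degree parts $\nu_i^{\dim X}$ and $(-|\nu|\nu_i)^{\dim X}$. So the first has a factor $\nu_i+1-\beta$. Since $n\geq2$, the second has a factor $|\nu|+\beta$. If \eqref{condition} fails, then one of these factors has a zero in $\mu+\Z^n$.
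\end{proof}

Every cuspidal module is a direct sum of modules whose supports lie in single cosets of $\Z^n$, so it is enough to realize the latter.

\begin{theorem}\label{cuspidal}
Let $M$ be any cuspidal $\fsl_{n+1}$-module with support in $\mu+\Z^n$.
\begin{enumerate}[\rm(a)]
\item $M$ is a quotient of a cuspidal module $G_\mu(Y)$, where $Y$ is a finite-dimensional $\fp_n$-module.
\item $M$ is a subquotient of a cuspidal module $G_\mu(Y^\tau)$, where $Y$ is a finite-dimensional $\gl_n$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=M_\mu$, so that $M\cong G_\mu(X)$. By Theorem \ref{realization}, $X$ is a quotient of a finite-dimensional $\fp_n$-module, and a subquotient of a finite-dimensional $\gl_n$-module. In either case call this module $Y$. Write $Y=Y'\oplus Y''$, where $Y'$ is the sum of the $Y^a$ for which \eqref{condition} holds, and $Y''$ is the sum of the others.

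By Lemma \ref{criterion}, $G_\mu(L)$ is cuspidal for every $\cW$-composition factor $L$ of $Y'$, and for no composition factor of $Y''$. So $Y'$ and $Y''$ have no common composition factor. It follows that every quotient (resp.\ subquotient) of $Y$ is the direct sum of one of $Y'$ and one of $Y''$. The operators \eqref{operators} are invertible on $X$, and hence on all its composition factors. So the summand of $X$ coming from $Y''$ is zero. We may therefore replace $Y$ by $Y'$ and apply the exact functor $G_\mu$.
\end{proof}

A different construction of the indecomposable cuspidal modules, based on their classification by quivers, is given in \cite{GS}. The proof above does not use that classification.

\subsection{Quotients of $\gl_n$-modules do not suffice}

For irreducible modules, \cite{LL2} gives quotients of $\gl_n$-modules. The following example shows that Theorems \ref{realization}(b) and \ref{cuspidal}(b) cannot be strengthened in this way, for any $n\geq2$.

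\begin{example}\label{sharp}
Let $e_{ij}\in\gl_n$ act on $\C^n\otimes\C[t]/(t^2)$ as $e_{ij}+\delta_{ij}t$, and pull this module back along $\tau$. Put $v=v_1+\dots+v_n$. Then
\[
x_{ij}v=-tv,\qquad\omega_iv=t\big((n+1)v_i-v\big),\qquad\omega_i(t\C^n)=0.
\]
So $X=(\C v\oplus t\C^n)/\C tv$ is a $\cW$-module, and every vector outside the submodule $X_0=t\C^n/\C tv$ generates it. Thus $X_0$ is its unique maximal submodule. The quotient $X/X_0$ is the trivial module, on which all $x_{ij}$ and $\omega_i$ act by zero. Since $x_{ij}$ has trace $-1$ on $X_0$, the module $X$ also has a nontrivial composition factor.

Suppose that $X$ is a quotient of $Y^\tau$ for a finite-dimensional $\gl_n$-module $Y$. As $X$ has a unique maximal submodule, we may take $Y$ indecomposable. Then all $\gl_n$-composition factors of $Y$ are isomorphic to one irreducible module $L$, say of highest weight $\lambda$, and $L^\tau$ has the trivial module as a quotient. So there is a nonzero linear form $f$ on $L$ such that $f\circ e_{ij}=f\circ e_{ii}$ for all $i,j$, and
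\[
0=f\circ\tau(\omega_i)=\sum_jf\circ e_{ij}(e_{jj}-1)=(|\lambda|-n)\,f\circ e_{ii}.
\]
Comparing central characters by Lemma \ref{central}, we also get
\[
\{-|\lambda|,\lambda_1-1,\dots,\lambda_n-n\}=\{0,-1,\dots,-n\}.
\]
If $|\lambda|=n$, this forces $\lambda=(1,\dots,1)$. Then $x_{ij}$ acts on $L$ by $-1$, which is impossible. Hence $f\circ e_{ij}=0$ for all $i,j$, and $L$ is trivial. But then all composition factors of $X$ are trivial, a contradiction.

Finally, choose $\mu$ with $|\mu|,\mu_1,\dots,\mu_n\notin\Z$. By Lemma \ref{criterion}, $G_\mu(X)$ is cuspidal. It is not a quotient of $G_\mu(Y^\tau)$ for any finite-dimensional $\gl_n$-module $Y$, since a surjection would restrict to a surjection of $\cW$-modules $Y^\tau\to X$ on the weight spaces of weight $\mu$.
\end{example}

\begin{thebibliography}{KTWWY}

\bibitem[AS]{AS} T. Arakawa, T. Suzuki, Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra, J. Algebra 209 (1998), 288--304.

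\bibitem[B]{B} J. Brundan, Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal O$, Represent. Theory 12 (2008), 236--259.

\bibitem[BK1]{BK1} J. Brundan, A. Kleshchev, Representations of shifted Yangians and finite $W$-algebras, Mem. Amer. Math. Soc. 196 (2008), no. 918; arXiv:math/0508003.

\bibitem[BK2]{BK2} J. Brundan, A. Kleshchev, Schur--Weyl duality for higher levels, Selecta Math. (N.S.) 14 (2008), 1--57; arXiv:math/0605217.

\bibitem[CR]{CR} J. Chuang, R. Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, Ann. of Math. 167 (2008), 245--298.

\bibitem[Go]{Go} S. M. Goodwin, Translation for finite $W$-algebras, Represent. Theory 15 (2011), 307--346; arXiv:0908.2739.

\bibitem[GS]{GS} D. Grantcharov, V. Serganova, Cuspidal representations of $\mathfrak{sl}(n+1)$, Adv. Math. 224 (2010), 1517--1547; arXiv:0710.2682.

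\bibitem[KTWWY]{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi, On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products, Proc. Lond. Math. Soc. 119 (2019), 1179--1233.

\bibitem[LL1]{LL1} G. Liu, Y. Li, Whittaker categories and the minimal nilpotent finite $W$-algebra for $\mathfrak{sl}_{n+1}$, arXiv:2304.08791.

\bibitem[LL2]{LL2} G. Liu, M. Li, Irreducible cuspidal $\mathfrak{sl}_{n+1}$-modules from finite-dimensional modules over the minimal nilpotent finite $W$-algebra, arXiv:2505.19417.

\bibitem[LO]{LO} I. Losev, V. Ostrik, Classification of finite dimensional irreducible modules over $W$-algebras, Compos. Math. 150 (2014), 1024--1076.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[MS]{MS} V. Mazorchuk, C. Stroppel, Cuspidal $\mathfrak{sl}_n$-modules and deformations of certain Brauer tree algebras, Adv. Math. 228 (2011), 1008--1042.

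\bibitem[Pe]{Pe} A. Petukhov, Finite-dimensional representations of minimal nilpotent $W$-algebras and zigzag algebras, Represent. Theory 22 (2018), 223--245.

\bibitem[Pr1]{Pr1} A. Premet, Special transverse slices and their enveloping algebras, with an appendix by S. Skryabin, Adv. Math. 170 (2002), 1--55.

\bibitem[Pr2]{Pr2} A. Premet, Enveloping algebras of Slodowy slices and the Joseph ideal, J. Eur. Math. Soc. 9 (2007), 487--543.

\bibitem[Pr3]{Pr3} A. Premet, Commutative quotients of finite $W$-algebras, Adv. Math. 225 (2010), 269--306; arXiv:0809.0663.

\end{thebibliography}

\end{document}
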